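# Matter coupled six-dimensional Dirac-Born-Infeld action in 4-dimensional $\mathcal N=1$ conformal supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed-form off-shell action in 4D $\mathcal N=1$ conformal supergravity whose bosonic part contains the full six-dimensional Dirac-Born-Infeld action on $M_4\times\Sigma$, where $\Sigma$ is a compact Riemann surface. It includes all Kaluza-Klein modes of the gauge field, warping, an arbitrary magnetic flux and charged matter. The known four-dimensional matter coupled action is a truncation of it. We derive the exact D-term potential. We also prove that the ten-dimensional Born-Infeld action admits no such description with the standard $\mathcal N=1$ multiplets.

## 1 Introduction

The Dirac-Born-Infeld (DBI) action [1] governs the gauge field on a D-brane when derivatives of the field strength are small. Its four-dimensional (4D) $\mathcal N=1$ extension is well understood in global supersymmetry (SUSY) [2,3,4] and in supergravity (SUGRA) [2,5]. Abe, Sakamura and Yamada [6] coupled it to general chiral matter in conformal SUGRA and obtained the D-term potential to all orders.

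A wrapped brane also has field strengths along the internal directions, which describe Wilson lines, Kaluza-Klein (KK) modes and magnetic flux. These are absent from Ref. [6], which leaves moduli couplings and higher-dimensional branes as open problems. Aoki and Yamada [7] later added the 4D two-form, and DBI actions for scalars alone were coupled to SUGRA in Refs. [8]. To our knowledge, no off-shell SUGRA action has both a gauge field and scalar gradients inside the determinant. Combining the two in $\mathcal N=1$ superspace was already proposed as a problem in Ref. [4].

In global SUSY, there are $\mathcal N=2$ Born-Infeld actions in four dimensions [9], a proposal in six-dimensional (6D) superspace [10], and a superembedding description [11]. However, the off-shell 6D SUSY transformations are known to need corrections at order $F^4$ [12].

In this work, we keep four of the eight supercharges manifest, using the $\mathcal N=1$ description of higher-dimensional gauge theory [13]. We show that these four need no corrections at any order. The entire nonlinear 6D action is then a single explicit D-term, which can be coupled to 4D SUGRA and matter. We use the familiar fact that the bosonic part of a D-term containing four fermionic superfields is algebraic [2,4,14]. The new ingredient is a determinant identity that puts the 6D action in this form.

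Sec. 2 treats global SUSY. Our main result, the matter coupled SUGRA action, is derived in Sec. 3, and its D-term potential in Sec. 4. Sec. 5 states the obstruction in ten dimensions. We compare with earlier work in Sec. 6 and conclude in Sec. 7. The longer proofs are in the appendices.

## 2 Six-dimensional Dirac-Born-Infeld action in global supersymmetry

We follow the conventions of Ref. [15] and write $\nabla_\alpha$ for the spinor derivative. The indices are $m,n=0,\dots,3$, $i,j=4,5$ and $M=(m,i)$. On $\Sigma$ we use conformal coordinates $y^i$ and set $\partial=\partial_4-i\partial_5$.

The gauge field is described by a vector superfield $V$ and a chiral superfield $\Phi$, both depending on $y$. They transform as
$$
\delta V=\tfrac i2(\Lambda-\bar\Lambda),\qquad \delta\Phi=\partial\Lambda , \tag{1}
$$
with $\Lambda$ chiral. In the Wess-Zumino gauge, $V$ contains $A_m$ and the auxiliary field $D$. The superfield $\Phi$ contains $\phi=A_4-iA_5$ and the auxiliary field $F^\Phi$. Here $A_i$ is the fluctuation around a background connection of curvature $b_0(y)$. The remaining field strengths are
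$$
a_m\equiv F_{m4}-iF_{m5}=\partial_m\phi-\partial A_m,\qquad 
b\equiv F_{45}=b_0+\tfrac i2(\bar\partial\phi-\partial\bar\phi).
$$

The quadratic Lagrangian is [13]
$$
\mathcal L_2=\tfrac14\Big(\int d^2\theta\, W^2+{\rm h.c.}\Big)+\int d^4\theta\,\mathcal K ,
$$
$$
\mathcal K=\tfrac12\Phi\bar\Phi+i(\bar\Phi\,\partial V-\Phi\,\bar\partial V)+\partial V\bar\partial V+2b_0V , \tag{2}
$$
where $W_\alpha=-\frac14\bar\nabla^2\nabla_\alpha V$. Under Eq. (1), $\mathcal K$ changes by a Kähler transformation,
$$
\delta\int d^2y\,\mathcal K=\int d^2y\,\big(\tfrac12\Phi\bar\partial\Lambda+ib_0\Lambda\big)+{\rm h.c.} \tag{3}
$$
Up to total derivatives, the bosonic part is
$$
\mathcal L_2|_B=1-P+Db+\tfrac12|F^\Phi|^2,\qquad 
P\equiv1+\tfrac14F_{mn}F^{mn}+\tfrac12a_m\bar a^m-\tfrac12D^2 . \tag{4}
$$

Let us first identify the off-shell Lagrangian that we need. Let $G^{mn}$ and $\Theta^{mn}$ be the symmetric and antisymmetric parts of the inverse of the $4\times4$ matrix $\eta_{mn}+F_{mn}$, as in Ref. [16]. We define
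$$
\begin{aligned}
&\Delta_4=-\det(\eta_{mn}+F_{mn}), && \kappa=\Delta_4-D^2,\\
&n_{ij}=\delta_{ij}+G^{mn}F_{mi}F_{nj}, && N=\det n_{ij},\\
&\vartheta=\Theta^{mn}F_{m4}F_{n5}, && \Pi=P+D\vartheta .
\end{aligned} \tag{5}
$$
The Schur complement formula gives
$$
\Delta(b)\equiv-\det(\eta_{MN}+F_{MN})=\Delta_4\big[N+(b+\vartheta)^2\big]. \tag{6}
$$
Since Eq. (4) is linear in $b$, we regard $D$ as the variable conjugate to $b$. This leads to the Legendre transform
$$
1+Db-\min_\beta\big[\sqrt{\Delta(\beta)}+D\beta\big]=1+D(b+\vartheta)-\sqrt{\kappa N}. \tag{7}
$$
At $F^\Phi=0$, this differs from Eq. (4) by $\Pi-\sqrt{\kappa N}$, which does not depend on $b$. Our task is to write this difference as a D-term.

There are two gauge-invariant fermionic superfields, $W_\alpha$ and
$$
\psi_\alpha=\tfrac1{2i}\nabla_\alpha(\Phi+2i\partial V).
$$
The second is invariant because $\Phi+2i\partial V$ changes by the antichiral superfield $\partial\bar\Lambda$. We introduce the $2\times2$ matrices
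$$
\mathsf f=i\sigma^{mn}F_{mn},\quad \bar{\mathsf f}=i\bar\sigma^{mn}F_{mn},\quad \mathsf a=\sigma^ma_m,\quad \bar{\mathsf a}=-\bar\sigma^m\bar a_m .
$$
On a bosonic configuration, the terms linear in $\theta,\bar\theta$ are
$$
W=(D-\mathsf f)\theta,\quad \bar W=(D+\bar{\mathsf f})\bar\theta,\quad 
\psi=\mathsf a\bar\theta-iF^\Phi\theta,\quad \bar\psi=\bar{\mathsf a}\theta+i\bar F^\Phi\bar\theta , \tag{8}
$$
with undotted indices down and dotted indices up. Thus $F_{mn}$, $D$ and $a_m$ are lowest components of superfields obtained from $W$ and $\psi$ by one spinor derivative. We denote these superfields by the same letters.

Next we define
$$
\mathcal X=W^2\bar W^2+\psi^2\bar\psi^2-4(W\psi)(\bar W\bar\psi),\qquad 
\mathcal Y=-\tfrac12\big(DW^2+W\mathsf a\bar\psi\big). \tag{9}
$$
Inserting Eq. (8) with $F^\Phi=0$ gives $W^2=s\,\theta^2$, $\mathcal Y=z\,\theta^2$ and $\mathcal X=X\theta^2\bar\theta^2$, where
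$$
\begin{aligned}
s&=\det(D-\mathsf f),\\
z&=-\tfrac12Ds-\tfrac14{\rm tr}\,[(D+\mathsf f)\mathsf a\bar{\mathsf a}],\\
X&=s\bar s+\det\mathsf a\det\bar{\mathsf a}+{\rm tr}\,[(D+\mathsf f)\mathsf a(D-\bar{\mathsf f})\bar{\mathsf a}].
\end{aligned} \tag{10}
$$
The key identity, proved in Appendix A, is
$$
\Delta_4(\Pi^2-\kappa N)=\tfrac14\kappa X+z\bar z+\tfrac14(z-\bar z)(z\bar s-\bar zs). \tag{11}
$$
Every term on the right is the top component of a product of four fermionic superfields. We therefore define the real superfield
$$
\boxed{\ \mathcal E=\frac{\tfrac14\kappa\,\mathcal X+\mathcal Y\bar{\mathcal Y}+\tfrac14(z-\bar z)\big(\mathcal Y\bar W^2-\bar{\mathcal Y}W^2\big)}{\Delta_4\big(\Pi+\sqrt{\kappa N}\big)}\ } \tag{12}
$$
and take $\mathcal L_{\rm DBI}=\mathcal L_2+\int d^4\theta\,\mathcal E$.

This superfield is regular at vanishing fields, where it starts as $\mathcal X/8$. Appendix B shows that its denominator is positive throughout the domain
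$$
\Delta_4>0,\qquad n_{ij}\ \text{positive definite},\qquad D^2<\Delta_4 . \tag{13}
$$
There is no condition on $b$. The first two conditions hold for all weak fields and for all purely magnetic fields.

A bosonic term in $\int d^4\theta\,\mathcal E$ arises only if each of the four fermionic superfields receives exactly one spinor derivative. We may thus replace them by Eq. (8), and replace all other factors by their lowest components. At $F^\Phi=0$, Eq. (11) gives $\Pi-\sqrt{\kappa N}$, so that
$$
\mathcal L_{\rm DBI}|_B=1+D(b+\vartheta)-\sqrt{\kappa N}. \tag{14}
$$

We now eliminate the auxiliary fields, which appear without derivatives. The superfield $\mathcal E$ is neutral under the R-symmetry for which $\Phi$ is neutral. Hence $F^\Phi$ enters only through $|F^\Phi|^2$, and $F^\Phi=0$ solves its equation. This is the branch connected to the quadratic theory, and we always choose it.

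Eq. (14) is strictly convex in $D$. Its unique stationary point is
$$
D=-\frac{\Delta_4(b+\vartheta)}{\sqrt{\Delta(b)}} . \tag{15}
$$
There $\kappa=\Delta_4^2N/\Delta(b)>0$, so the last condition in Eq. (13) holds automatically. Substitution gives the full 6D action,
$$
\mathcal L_{\rm DBI}|_B^{\text{on-shell}}=1-\sqrt{-\det(\eta_{MN}+F_{MN})}. \tag{16}
$$

## 3 Six-dimensional Dirac-Born-Infeld action in 4D $\mathcal N=1$ conformal supergravity

We use the superconformal tensor calculus [17], with Weyl and chiral weights $(w,n)$. The densities $[\cdots]_D$ and $[\cdots]_F$ are normalized to reduce to $\int d^4\theta$ and $\int d^2\theta+{\rm h.c.}$ The gravity and matter multiplets do not depend on $y$, so $y$ is a continuous label on $V$ and $\Phi$. Both have weights $(0,0)$. Then $W_\alpha$ and $\psi_\alpha$ are primary, with weights $(\frac32,\frac32)$ and $(\frac12,-\frac32)$.

Because of Eq. (3), we cannot multiply $\mathcal K$ by an arbitrary function of matter. We multiply it by a real linear multiplet $L$ of weights $(2,0)$, whose D-term with any weight-zero chiral multiplet vanishes. We write $\ell$ for its scalar component and $H^m$ for its conserved vector component, which is dual to the field strength of a two-form $C_2$.

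The remaining data are as follows.

- $S_{\rm m}$ is any standard two-derivative SUGRA action for the compensator $S_0$, the multiplet $L$ and chiral matter. It may contain a superpotential, but it does not contain $\Phi$. Matter may be charged under one or more averages $\int d^2y\,\rho(y)V$.
- $h(y)$ is a gauge-invariant holomorphic function of the matter multiplets. We set $\gamma={\rm Re}\,h$.
- $\mathcal T(y)$ is any gauge-invariant real multiplet of weights $(4,0)$ built from $S_0$, $L$ and matter.

The functions $h$ and $\mathcal T$ are smooth densities on $\Sigma$, and we assume $\gamma,\ell,\mathcal T>0$. The bosonic part of $S_{\rm m}$ is linear in $D$:
$$
S_{\rm m}|_B=S_{\rm m}^{(0)}+\int d^4x\sqrt{-g}\int d^2y\,\mu D . \tag{17}
$$
Here $\mu(y)$ is the sum of the moment maps, weighted by the profiles $\rho(y)$.

We define normalized multiplets
$$
\hat W=\sqrt{\gamma/\mathcal T}\;W,\qquad \hat\psi=\sqrt{L/\mathcal T}\;\psi ,
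$$
both of Weyl weight $-\frac12$. The multiplets $\hat F_{mn}$, $\hat D$ and $\hat a_m$ are obtained from them by one spinor derivative as in Eq. (8), taking real parts for the first two.

For this step we use the spinor derivatives associated with $L$ [17], which map primary multiplets to primary multiplets. They differ from the superconformal derivatives by terms proportional to the fermion in $L$. Hence $\hat F_{mn}$, $\hat D$ and $\hat a_m$ are primary with weights $(0,0)$. Up to fermion terms, their lowest components are
$$
\hat F_{mn}=\sqrt{\gamma/\mathcal T}\,F_{mn},\qquad \hat D=\sqrt{\gamma/\mathcal T}\,D,\qquad \hat a_m=\sqrt{\ell/\mathcal T}\,a_m , \tag{18}
$$
where $m,n$ are now local Lorentz indices.

Let $\hat{\mathcal E}$ be Eq. (12) evaluated on the hatted multiplets. It is real, gauge invariant and primary, with weights $(-2,0)$. Our action is
$$
\boxed{\ S=S_{\rm m}+\int_\Sigma d^2y\,\Big\{\tfrac14[hW^2]_F+[L\mathcal K]_D+[\mathcal T\hat{\mathcal E}]_D\Big\}\ } \tag{19}
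$$
Each argument has the weights required by its density formula, so $S$ is locally superconformal off shell. It is gauge invariant by Eq. (3) and the linearity of $L$. It is also globally defined on $\Sigma$: a holomorphic change of coordinates multiplies $\hat\psi$ and $\hat a_m$ by a common phase, which cancels in $\hat{\mathcal E}$.

Let us compute the bosonic part. For a real multiplet of weight zero with vector component $v_m$ and auxiliary component $D_v$, the D-term of its product with $L$ is $\frac12\ell D_v+\frac12H^mv_m$ [17]. For $\int d^2y\,\mathcal K$, the multiplication rule gives
$$
\tfrac12D_v=\int d^2y\,\big(-\tfrac12a_m\bar a^m+\tfrac12|F^\Phi|^2+Db\big),
$$
$$
(dv)_{mn}=\int d^2y\,\big[2bF_{mn}+i(a_m\bar a_n-a_n\bar a_m)\big]=\Big(\int_\Sigma F\wedge F\Big)_{mn}.
$$
Together with $\frac14[hW^2]_F$, this produces the Wess-Zumino terms
$$
S_{\rm WZ}=\int d^4x\sqrt{-g}\,\Big(\tfrac12H^mv_m-\tfrac18\int d^2y\,{\rm Im}\,h\;\epsilon^{mnpq}F_{mn}F_{pq}\Big). \tag{20}
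$$
The first of them is proportional to $\int C_2\wedge F\wedge F$.

The other two-derivative terms, including $\mu D$, combine at $F^\Phi=0$ into
$$
\mathcal T\,(1-\hat P+\hat D\hat b),\qquad \hat b\equiv\frac{\ell b+\mu}{\sqrt{\gamma\mathcal T}} . \tag{21}
$$

The last term of Eq. (19) is evaluated as in Sec. 2. Any contribution involving the curvature, the $U(1)_A$ gauge field or a matter auxiliary field leaves at least one fermion uncancelled. The bosonic part is therefore $\mathcal T(\hat\Pi-\sqrt{\hat\kappa\hat N})$ at $F^\Phi=0$, and $F^\Phi$ again enters only through its modulus.

The sum is $\mathcal T$ times Eq. (14) with hatted fields. This works for any $\mu$ because $\mathcal E$ does not depend on $b$. We can now apply Eqs. (15) and (16), and obtain our main result.

**Main result.** *Suppose that the hatted fields satisfy the first two conditions of Eq. (13). For any flux and any moment map, eliminating $F^\Phi$ and $D$ from Eq. (19) gives*
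$$
S|_B=S^{(0)}_{\rm m}+S_{\rm WZ}-\int d^4x\,d^2y\;\tau\Big[\sqrt{-\det(\mathfrak g_{MN}+\mathcal F_{MN})}-\sqrt{-\det\mathfrak g_{MN}}\Big], \tag{22}
$$
*where*
$$
\mathfrak g=\alpha\,g_{\mu\nu}dx^\mu dx^\nu+r\,dy^idy^i,\qquad 
\mathcal F=F+\frac\mu\ell\,dy^4\wedge dy^5,
$$
$$
\alpha=\sqrt{\mathcal T/\gamma},\qquad r=\frac{\sqrt{\gamma\mathcal T}}{\ell},\qquad \tau=\frac\ell\alpha . \tag{23}
$$

To check the dictionary (23), note that the components of $\mathcal F$ in an orthonormal frame of $\mathfrak g$ are $F_{mn}/\alpha$, $a_m/\sqrt{\alpha r}$ and $\mathcal F_{45}/r$. These equal $\hat F_{mn}$, $\hat a_m$ and $\hat b$. Moreover, $\tau\sqrt{-\det\mathfrak g}=\mathcal T\sqrt{-g}$.

The warp factor $\alpha$, the internal metric $r$ and the tension $\tau$ may all vary over $\Sigma$, provided that $\tau\alpha$ does not. The auxiliary fields of the gravity and matter multiplets occur only in $S_{\rm m}^{(0)}$. Their elimination and the superconformal gauge fixing therefore proceed as in ordinary SUGRA.

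## 4 Modification of the D-term potential

Setting $F_{mn}=a_m=0$ in Eq. (22), we obtain
$$
V_D=\int d^2y\,\Big(\sqrt{\mathcal T^2+\alpha^2\nu^2}-\mathcal T\Big),\qquad \nu\equiv\ell b+\mu . \tag{24}
$$
Its leading term is the perfect square $\int d^2y\,\nu^2/2\gamma$, familiar from bulk-brane systems [18]. Eq. (24) shows that the combination $\nu$ persists to all orders.

We can also eliminate the whole KK tower of $\phi$. At fixed values of the other scalars, varying $\phi$ adds an arbitrary exact two-form to $b$. Thus $\nu$ is constrained only by
$$
\int d^2y\,\nu=\xi\equiv\int d^2y\,(\ell b_0+\mu).
$$
With $\alpha_0=\min_\Sigma\alpha$, the result is
$$
V_{\rm eff}(\xi)\equiv\inf_\phi V_D=\max_{|J|\le\alpha_0}\Big\{J\xi+\int d^2y\,\mathcal T\Big(\sqrt{1-J^2/\alpha^2}-1\Big)\Big\}. \tag{25}
$$

To prove this, we use the Cauchy-Schwarz inequality
$$
\sqrt{\mathcal T^2+\alpha^2\nu^2}\ \ge\ J\nu+\mathcal T\sqrt{1-J^2/\alpha^2}.
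$$
It shows that the right-hand side of Eq. (25) is a lower bound. Equality holds for $\nu=\nu_J\equiv\gamma J/\sqrt{1-J^2/\alpha^2}$. The integral of $\nu_J$ increases continuously with $J$ and covers the interval $(-\xi_c,\xi_c)$, where
$$
\xi_c=\int d^2y\,\frac{\gamma\,\alpha_0}{\sqrt{1-\alpha_0^2/\alpha^2}}\ \in(0,\infty]. \tag{26}
$$
The bound is therefore attained when $|\xi|<\xi_c$.

For $|\xi|\ge\xi_c$, we let $J\to\alpha_0\,{\rm sgn}\,\xi$ and place the remaining flux $\nu'=\nu-\nu_J$, of one sign, near a minimum of $\alpha$. This raises $V_D$ by at most $\int d^2y\,\alpha|\nu'|$. As the support shrinks, that quantity tends to $\alpha_0(|\xi|-\xi_c)$. The bound is thus approached, which completes the proof.

Without warping, Eq. (25) becomes
$$
V_{\rm eff}=\mathcal T_\Sigma\Big(\sqrt{1+\xi^2/(\gamma_\Sigma\mathcal T_\Sigma)}-1\Big), \tag{27}
$$
where $\gamma_\Sigma$ and $\mathcal T_\Sigma$ are the integrals of $\gamma$ and $\mathcal T$. This has the form found in Ref. [6], with the flux added to the moment map. It is independent of the matter profile, so it stays finite when matter is localized at a point.

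Warping changes the behavior qualitatively. If the global minima of $\alpha$ are nondegenerate, the integrand of Eq. (26) has only $1/|y|$ singularities, and $\xi_c$ is finite. The potential is then exactly linear for $|\xi|\ge\xi_c$, with slope $\alpha_0$. In this regime the excess flux concentrates at a point, so corrections with derivatives of $F$ may matter in a string model.

## 5 Obstructions to further extensions

One may ask whether more supercharges can be kept manifest, or whether the dimension can be raised to ten. Consider flat $\mathbb R^{1,3}\times\mathbb C^k$ with multiplets $V$ and $\Phi_i$, $i=1,\dots,k$, which transform as in Eq. (1). The cases $k=1$ and $k=3$ describe six and ten dimensions.

We call a Lagrangian *admissible* if it has the following properties.

- It is a formal power series, with constant coefficients, in the gauge-invariant component fields and their derivatives.
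- It begins with the free Lagrangian of Refs. [13].
- It is 4D Lorentz invariant, and invariant up to total derivatives under the undeformed off-shell $\mathcal N=1$ transformations.

We say that it *reproduces the DBI action* if eliminating the auxiliary fields from its bosonic part gives $1-\sqrt{-\det(\eta+F)}$. Differences by total derivatives, or by terms with derivatives of $F_{MN}$, are allowed.

Sec. 2 provides such a Lagrangian for $k=1$. In Appendix C we prove two statements.

**(a)** *For $k=1$, no admissible Lagrangian reproducing the DBI action has a bosonic part invariant under the $SU(2)_R$ that rotates $({\rm Re}F^\Phi,{\rm Im}F^\Phi,D+b)$.*

**(b)** *For $k=3$, no admissible Lagrangian reproduces the DBI action.*

Both obstructions arise at fourth order in the fields. Statement (a) excludes an $SU(2)_R$-invariant action for the standard off-shell 6D vector multiplet. It is in essence the observation of Ref. [12], and we include it because the same method gives a short proof. We have not found statement (b) in the literature.

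## 6 Some comments

### 6.1 Relation to other works

Let $V$ be independent of $y$, set $\Phi=b_0=0$, and take $\Sigma$ of unit area with constant $h$ and $\mathcal T$. Then $\psi=0$, $N=1$ and $\vartheta=0$, and Eq. (12) reduces to
$$
\mathcal E=\frac{W^2\bar W^2}{4\big(P+\sqrt{\Delta_4-D^2}\big)} .
$$
This is the interaction of Refs. [2,3].

In terms of the functions $f$ and $\omega$ of Ref. [6], choose $h=-4f$ and $\mathcal T=-|S_0|^4{\rm Re}f/\omega$. Eq. (22) then gives the final bosonic action of that paper, up to the convention for $\epsilon^{mnpq}$. The extra square root multiplying its determinant is $\sqrt{1+\hat b^2}$, which we now recognize as the internal block of a 6D determinant.

The 4D two-form can be added as in Ref. [7] when $b_0=0$ and matter is neutral. One shifts $W_\alpha$ by a $y$-independent chiral spinor prepotential. The term $\mathcal K$ respects the new gauge symmetry, because it contains $V$ only through $\partial V$ and $\bar\partial V$. When the scalar partner of $B_{mn}$ vanishes, Eq. (22) holds with $F_{mn}\to F_{mn}+B_{mn}$ in the determinant.

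Statement (a) applies to any 6D superspace action, such as the one proposed in Ref. [10], insofar as it uses the standard off-shell multiplet and preserves $SU(2)_R$. Such an action cannot have exactly Eq. (16) as its bosonic part. The statement does not concern multiplets with nonlinear constraints, such as those arising in Ref. [11].

### 6.2 String theoretical aspects

Eq. (22) has the form of the action of a D5-brane wrapped on $\Sigma$, with its transverse position fixed. The subtracted term plays the role of the background tension, and Eq. (20) contains the coupling to the Ramond-Ramond two-form. The two-derivative $\mathcal N=1$ action of such a brane was derived in Ref. [19]. Ref. [20] obtained nonlinear brane potentials from calibrations and matched them to standard $\mathcal N=1$ theory near SUSY vacua. For the 6D gauge sector, Eq. (19) gives an off-shell description without that expansion.

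Dimensional reduction gives a D3-brane with one complex position modulus. For $y$-independent fields, $\Phi$ is gauge invariant. We may then replace $\mathcal K$ by any Kähler potential $K(\Phi,\bar\Phi)$, replace $L$ by $2LK_{\Phi\bar\Phi}$ in $\hat\psi$, and let $h$ and $\mathcal T$ depend on $\Phi$. For $\mu=0$, the derivation of Sec. 3 gives
$$
-\mathcal T\left[\sqrt{-\det\Big(g_{\mu\nu}+\frac{2\ell K_{\Phi\bar\Phi}}{\mathcal T}\,\partial_{(\mu}\phi\,\partial_{\nu)}\bar\phi+\sqrt{\frac\gamma{\mathcal T}}\,F_{\mu\nu}\Big)}-\sqrt{-g}\right].
$$
The gauge field and the modulus appear in one determinant, with an arbitrary warp factor.

Statement (b) is compatible with the $\kappa$-symmetric D9-brane action [21], whose SUSY transformations are nonlinear. It shows that even four of those transformations cannot be brought to the standard off-shell form within the admissible class.

## 7 Summary and discussions

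We have extended the matter coupled DBI action in conformal SUGRA from the 4D determinant to the complete 6D determinant. The action (19) is off shell and in closed form. Its bosonic part is Eq. (22), with no propagating auxiliary field and no derivative of the field strength. We have obtained the exact potential (25) and shown that the corresponding construction is impossible in ten dimensions.

The result has some limitations. Gravity is four-dimensional, and the transverse scalars of the D5-brane are not included. If the superpotential depends on $\Phi$, as it does for charged 6D hypermultiplets, $F^\Phi$ no longer vanishes and Eq. (22) is modified. Finally, Eq. (19) fixes the fermionic terms, but we have not examined whether they possess 6D Lorentz invariance or further hidden SUSY.

## Appendix A: Proof of the identity (11)

We compute the discriminant of the quadratic polynomial
$$
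Q(\beta)=\Delta(\beta)-(P-D\beta)^2
$$
in two ways. With $\beta'=\beta+\vartheta$, Eq. (6) gives
$$
Q=\kappa\beta'^2+2D\Pi\beta'+\Delta_4N-\Pi^2 .
$$
One quarter of its discriminant is $D^2\Pi^2-\kappa(\Delta_4N-\Pi^2)=\Delta_4(\Pi^2-\kappa N)$. This is the left-hand side of Eq. (11).

For the second computation, we use the 6D Weyl representation
$$
\rho^M=(\gamma^m,i\gamma_*,1),\qquad \bar\rho^M=(\gamma^m,i\gamma_*,-1),\qquad \gamma_*={\rm diag}(1,1,-1,-1).
$$
With $F_{45}=\beta$,
$$
\mathbb F\equiv\tfrac i2\rho^M\bar\rho^NF_{MN}=\begin{pmatrix}\mathsf f+\beta&\mathsf a\\ \bar{\mathsf a}&\bar{\mathsf f}-\beta\end{pmatrix}.
$$
A generic complexified $F$ has skew eigenvalues $f_1,f_2,f_3$, with $\Delta=\prod_j(1+f_j^2)$. We can choose their signs so that the eigenvalues of $\mathbb F$ are $\pm f_1\pm f_2\pm f_3$ with an even number of minus signs. Define
$$
p=\tfrac14{\rm tr}\,\mathbb F^2=\sum_jf_j^2,\qquad c=\tfrac1{24}{\rm tr}\,\mathbb F^3=f_1f_2f_3 .
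$$
Expanding in the $f_j$, we find for any number $d$
$$
\Delta=(1+\tfrac12p)^2+c^2-\tfrac14\det\mathbb F,\qquad 
\det(\mathbb F-d)=d^4-2pd^2-8cd+\det\mathbb F . \tag{A1}
$$

Now take $d=\beta+D$. Since $p=\frac12F_{mn}F^{mn}+a_m\bar a^m+\beta^2$, we have $P-D\beta=1+\frac12(p-d^2)$. Eq. (A1) then gives
$$
Q=(d-c)^2-\tfrac14\det(\mathbb F-d). \tag{A2}
$$

For $2\times2$ blocks,
$$
\det\begin{pmatrix}U&\mathsf a\\ \bar{\mathsf a}&U'\end{pmatrix}=\det U\det U'+\det\mathsf a\det\bar{\mathsf a}-{\rm tr}\,[({\rm adj}\,U)\,\mathsf a\,({\rm adj}\,U')\,\bar{\mathsf a}].
$$
We apply this with $U=\mathsf f-D$ and $U'=\bar{\mathsf f}+D-2d$, and obtain
$$
\det(\mathbb F-d)=X+4sd^2+8zd . \tag{A3}
$$

The complex conjugate of $z$ is $\bar z=-\frac12D\bar s-\frac14{\rm tr}\,[(D-\bar{\mathsf f})\bar{\mathsf a}\mathsf a]$. Taking the trace of $\mathbb F^3$ gives
$$
c=\tfrac14\beta(\bar s-s)+\tfrac18{\rm tr}\,(\mathsf f\mathsf a\bar{\mathsf a}+\bar{\mathsf f}\bar{\mathsf a}\mathsf a)=c_0+c_1d,
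$$
$$
c_0=\tfrac12(\bar z-z),\qquad c_1=\tfrac14(\bar s-s).
$$
Eqs. (A2) and (A3) now yield
$$
Q=\big[(1-c_1)^2-s\big]d^2-2\big[(1-c_1)c_0+z\big]d+c_0^2-\tfrac14X .
$$
The leading coefficient equals $\kappa$, by comparison with the first expression for $Q$. One quarter of the discriminant is therefore
$$
\tfrac14\kappa X+(z^2+2zc_0)+c_0(sc_0-2zc_1)=\tfrac14\kappa X+z\bar z+\tfrac14(z-\bar z)(z\bar s-\bar zs).
$$
A shift of the variable does not change the discriminant, so Eq. (11) follows.

## Appendix B: Regularity of the superfield (12)

We show that $\Pi\ge0$ in the domain (13). Since $\kappa N>0$ there, the denominator of Eq. (12) is then positive.

By continuity, it suffices to consider non-null $F_{mn}$. We choose a frame in which its only components are $F_{12}=B$ and $F_{03}=E$, so that $\Delta_4=(1+B^2)(1-E^2)$. We write the projections of $F_{mi}$ onto the $(1,2)$ and $(0,3)$ planes as $\sqrt{1+B^2}\,\mathbf x_i$ and $\sqrt{1-E^2}\,\mathbf t_i$. Then
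$$
n_{ij}=\delta_{ij}+\mathbf x_i\cdot\mathbf x_j+\mathbf t_i\cdot\mathbf t_j .
$$

The $(0,3)$ plane is Lorentzian, so the matrix $\mathbf t_i\cdot\mathbf t_j$ has nonpositive determinant. A rotation in the $(4,5)$ plane brings it to ${\rm diag}(-t_4^2,t_5^2)$ with $t_4,t_5\ge0$. With $x_i=|\mathbf x_i|$, we have $|\vartheta|\le|B|x_4x_5+|E|t_4t_5$. Hence
$$
\begin{aligned}
2\Pi\ge{}&2+B^2-E^2-D^2+(1+B^2)(x_4^2+x_5^2)+(1-E^2)(t_5^2-t_4^2)\\
&-2|D|\big(|B|x_4x_5+|E|t_4t_5\big).
\end{aligned}
$$
We minimize the right-hand side over $x_5$ and $t_5$, and then use $D^2<(1+B^2)(1-E^2)$. This gives
$$
2\Pi\ge(1+B^2E^2)(1+x_4^2-t_4^2)=(1+B^2E^2)\,n_{44}>0 .
$$

## Appendix C: Proof of the obstructions

We use Killing spinor identities [22] on complexified fields. Holomorphic configurations were used to constrain the Born-Infeld action in Ref. [23].

Suppose that an admissible Lagrangian reproduces the DBI action. Let $\mathcal L(F,D,F^i,\bar F^i)$ be the derivative-free terms of its bosonic part, where $F^i$ is the auxiliary field of $\Phi_i$. We may ignore the other terms, because the elimination and the identities below respect the counting of derivatives. After subtracting a total derivative, eliminating the auxiliary fields gives exactly
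$$
\mathcal L_{\rm BI}=1-\sqrt{-\det(\eta+F)} .
$$

**The SUSY locus.** Take a commuting parameter $\bar\epsilon\neq0$, with $\epsilon=0$. Let $\lambda$ be the gaugino and $\psi_i$ the chiral fermions. Up to nonzero constants, the transformations are
$$
\begin{aligned}
&\delta A_m=\lambda\sigma_m\bar\epsilon, && \delta D=\partial_m\lambda\,\sigma^m\bar\epsilon,\\
&\delta\phi_i=0, && \delta\bar\phi_i=\bar\epsilon\bar\psi_i,\\
&\delta\bar F^i=0, && \delta F^i=\bar\epsilon\bar\sigma^m\partial_m\psi_i+(\text{terms in }\bar\lambda),\\
&\delta\lambda=0, && \delta\bar\lambda=(D+\bar{\mathsf f})\bar\epsilon,\\
&\delta\psi_i=\mathsf a_i\bar\epsilon, && \delta\bar\psi_i=\bar F^i\bar\epsilon .
\end{aligned}
$$

We choose a null frame of one-forms $u_A,v_A$, $A=1,\dots,k+2$. The forms $u_1,u_2$ span the possible values of $\lambda\sigma_m\bar\epsilon\,dx^m$, and $v_1,v_2$ complete the 4D frame. For the internal directions, $u_3=dx^4-i\,dx^5$ and $v_3\propto dx^4+i\,dx^5$, and similarly for the others. Let $\mathcal P$ be the span of all the $u_A$.

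The fermion variations vanish precisely when three conditions hold:

- $F$ has no components $v_1\wedge v_A$ or $v_2\wedge v_A$;
- $\bar F^i=0$;
- $D=D(F)$, where $-D(F)$ is the eigenvalue of $\bar{\mathsf f}$ on $\bar\epsilon$.

The function $D(F)$ is linear and depends only on $F_{mn}$. Let $\mathcal L_*(F,F^i)$ be the restriction of $\mathcal L$ to this locus.

The locus contains the diagonal fields $F=\sum_Af_A\,v_A\wedge u_A$. We normalize the $v_A$ so that
$$
-\det(\eta+F)=\prod_A(1+f_A^2),\qquad D(F)+\sum_ib_i=e_1 ,
$$
where $b_i$ is the magnetic field in the $i$th internal plane. Here and below, $e_j$ are the elementary symmetric polynomials in the $f_A$.

**Two identities.** On the locus, the variation of the action to first order in the fermions comes from its bosonic part alone.

First take only $\lambda$ and $\bar\psi_i$ to be nonzero. Then $\delta A$ is an arbitrary compactly supported one-form with values in $\mathcal P$. The relation $D=D(F)$ is preserved because the supercharge squares to zero. Thus $\int\mathcal L_*$ is stationary under every such variation.

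We evaluate the resulting Euler-Lagrange equation at $x=0$, on the field
$$
F=F_0+(\xi\cdot x)\,\xi\wedge\zeta',\qquad F^i=0 .
$$
Here $F_0$ is any constant field on the locus, and $\xi,\zeta'$ are constant one-forms. For $\zeta\in\mathcal P$, we obtain
$$
\mathcal L_*''(F_0)\,(\xi\wedge\zeta,\ \xi\wedge\zeta')=0 . \tag{C1}
$$
This holds whenever $\xi\wedge\zeta'$ lies on the locus, in particular in two cases:

- (i) $\zeta'\in\mathcal P$, and $\xi$ is arbitrary;
- (ii) $\zeta'=v_A$ with $A\ge3$, and $\xi$ has no $v_1,v_2$ components.

Choosing $\xi=v_A$ and $\zeta=\zeta'=u_A$ shows that $\mathcal L_*(f)$, the value on diagonal fields at $F^i=0$, is affine in each $f_A$.

Next take only $\psi_i$ to be nonzero. We find that $E^i=\partial\mathcal L_*/\partial F^i$ obeys $\bar\epsilon\bar\sigma^m\partial_mE^i=0$ for every configuration on the locus. The field $F^j(x)$ and the $\mathcal P$-components of $A(x)$ are arbitrary there. Hence $E^i$ is independent of $F^j$, and is unchanged by $F\to F+\xi\wedge\zeta$ for $\zeta\in\mathcal P$. It follows that $E^i=0$ on diagonal fields.

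**Comparison with the DBI action.** On diagonal fields with $D=D(F)$, the choice $\bar F^i=0$ thus solves $\partial\mathcal L/\partial F^i=0$. The conjugate equation determines $F^i$, on which $\mathcal L_*$ does not depend. So $\mathcal L_*(f)$ is the value of $\mathcal L$ after eliminating $F^i$ and $\bar F^i$.

The remaining dependence on $D$ has a nondegenerate stationary point at $D=-\sum_ib_i+O(f^2)$. Therefore
$$
\mathcal L_*(f)=\mathcal L_{\rm BI}(f)+\tfrac12(e_1+q_2+q_3+\cdots)^2 , \tag{C2}
$$
where $q_j$ is homogeneous of degree $j$ in the $f_A$.

**Proof of (a).** With $SU(2)_R$ invariance, the stationary point is exactly $D+b=F^\Phi=0$. Hence $e_1^2$ divides $\mathcal L_*-\mathcal L_{\rm BI}$. The quartic part of $\mathcal L_*$ vanishes, since it is affine in each of three variables.

By Eq. (A1), the quartic part of $\mathcal L_{\rm BI}$ is
$$
\tfrac18(f_1+f_2+f_3)(f_1-f_2-f_3)(f_2-f_3-f_1)(f_3-f_1-f_2).
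$$
This is not divisible by $e_1^2$, a contradiction.

**Proof of (b).** In five variables,
$$
\prod_A(1+f_A^2)=(1-e_2+e_4)^2+(e_1-e_3+e_5)^2 .
$$
Thus $\mathcal L_{\rm BI}$ has no cubic part, and its quartic part is $-e_4$ modulo $e_1$.

A nonzero homogeneous multiple of $e_1$ of degree at least two cannot be affine in every variable. The cubic part of Eq. (C2) is $e_1q_2$, so $q_2=0$. The same argument at the next order shows that the quartic part of $\mathcal L_*(f)$ is exactly $-e_4$.

Let $\langle\cdot,\cdot,\cdot,\cdot\rangle$ be the fourth derivative of $\mathcal L_*(F,0)$ at the origin, and omit wedge symbols. We have shown that
$$
C\equiv\langle v_1u_1,\ v_3u_3,\ v_4u_4,\ v_5u_5\rangle=-1 . \tag{C3}
$$

Polarizing Eq. (C1) in $\xi$ gives the exchange rule
$$
\langle\xi\zeta,\ \eta\zeta',\ \cdot,\ \cdot\rangle=-\langle\eta\zeta,\ \xi\zeta',\ \cdot,\ \cdot\rangle .
$$
We apply case (i) to the first two entries of Eq. (C3), and use $v_4u_4=-u_4v_4$. We then apply case (ii) to the first and third entries. This gives
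$$
C=\langle v_3u_1,\ v_1u_3,\ u_4v_4,\ v_5u_5\rangle=\langle u_1u_4,\ v_1u_3,\ v_3v_4,\ v_5u_5\rangle . \tag{C4}
$$
Applying case (i) once more to the first two entries gives
$$
C=-\langle v_1u_4,\ u_1u_3,\ v_3v_4,\ v_5u_5\rangle . \tag{C5}
$$

All entries in the last bracket of Eq. (C4) and in Eq. (C5) have $F_{mn}=0$, and hence $D(F)=0$. These brackets are therefore derivatives of the Lorentz-invariant function $\mathcal L(F,0,0,0)$. Each is bilinear in the two 4D one-forms $u_1,v_1$, so it is proportional to their symmetric scalar product.

The two brackets differ only by the exchange $u_1\leftrightarrow v_1$, and so they are equal. Thus $C=-C$, which contradicts Eq. (C3).
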